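\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\RG}{R\Gamma}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\kp}{\langle\kappa\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\eu}{eu}
\numberwithin{equation}{section}

\begin{document}

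\title[Integrality of Artin $L$-values]{Integrality of Artin $L$-values of totally real fields at non-positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove D.~Prasad's mod $p$ Artin--Tate conjecture. We do so over every totally real base field and for every prime, including $p=2$. In particular, the non-zero values at non-positive integers of the $L$-function of an irreducible Artin representation of dimension at least two are algebraic integers. We also prove Greenberg's $p$-adic Artin conjecture for $p=2$, with the Deligne--Ribet divisibility by a power of $2$. For odd $p$ we show, without assuming $\mu=0$, that congruent Artin representations have congruent $p$-adic $L$-functions. The arithmetic input is the minus part of the equivariant Tamagawa number conjecture for abelian CM extensions.
\end{abstract}

\maketitle
\setcounter{section}{-1}

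\section{Introduction}

\subsection{Introduction}

Artin's conjecture predicts that, among the $L$-functions of irreducible Artin representations, only the Dedekind zeta function has a pole. Dipendra Prasad proposed an arithmetic analogue in which denominators of special values play the role of poles (\cite{Prasad}, Conjectures 1 and 2). It says that an odd prime $p$ can occur in the denominator of $L(0,\rho)$ only for certain characters $\rho$ of a $p$-power cyclotomic extension. He stated it for irreducible totally odd representations over $\Q$ and for totally odd characters over a totally real field.

For characters, the denominators were bounded by Deligne and Ribet (\cite{DR}) and by Cassou-Nogu\`es (\cite{CN}). Deligne and Ribet also found an extra divisibility by $2^{[F:\Q]}$, where $F$ is the base field. Brauer induction expresses a general Artin $L$-value only as a quotient of abelian ones, so these results do not carry over. Coates and Lichtenbaum conjectured a bound for the denominators at negative integers (\cite{CL}), and Greenberg conjectured the holomorphy of $p$-adic Artin $L$-functions (\cite{Gr1}). For odd $p$ both follow from the work of Wiles (\cite{Wiles}; see also \cite{Gr2}). Ellerbrock and Nickel have studied the denominators of non-abelian Stickelberger elements (\cite{EN}). These results on non-abelian $L$-values leave two difficulties. One is the prime $2$. The other occurs at $s=0$, where one has to remove Euler factors that need not be $p$-adic units and may vanish.

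Let $F$ be a totally real field of degree $n$, let $p$ be any prime and let $k\geq 1$. An Artin representation $\rho$ of $G_F$ \emph{has parity $k$} if every complex conjugation acts as $(-1)^k$. Then $L(1-k,\rho)$ is a non-zero algebraic number. Representations of parity $1$ are called \emph{totally odd}. Let $\omega$ be the Teichm\"uller character and $\Gamma$ the Galois group of the cyclotomic $\Z_p$-extension of $F$. We call $\rho$ \emph{$(p,k)$-exceptional} if $\rho=\omega^{-k}\psi$ for a character $\psi$ of $\Gamma$.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\rho$ be irreducible of parity $k$ and dimension $d$, and suppose that it is not $(p,k)$-exceptional. Then $L(1-k,\rho)$ is $p$-integral. If $p=2$, it is moreover divisible by
\begin{enumerate}[$(1)$]
\item $2^{nd}$, if $k\geq2$ or if $\rho$ has no non-zero inertia invariants at any prime above $2$;
\item $2^{(n-1)d}$, if $d\geq 2$ or if $\rho$ is ramified at some finite prime;
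\item $2^{n-2}$, if $d=1$.
\end{enumerate}
\end{thm}

No Euler factor is removed here. The case where $k=1$ and $p$ is odd contains both conjectures of Prasad. Letting $p$ and the embedding $\overline{\Q}\to\overline{\Q}_p$ vary, we get:

\begin{cor}
If $\rho$ is irreducible of parity $k$ and dimension at least $2$, then $L(1-k,\rho)$ is an algebraic integer.
\end{cor}

Let $\cO$ be the ring of integers of a sufficiently large finite extension of $\Q_p$, let $\varpi$ be a uniformizer and put $\Lambda=\cO[[\Gamma]]$. For totally odd $\rho$, let $\cL_\rho\in\Frac(\Lambda)$ be the element representing the $p$-adic Artin $L$-function $L_p(s,\rho\omega)$. Let $\cL_{\rho,S}$ be its version without the Euler factors in $S$ (see \S2.2).

\begin{thm}[$=$ Theorem \ref{thm:artin}]\label{thm:introartin}
If $\rho$ is irreducible, totally odd, of dimension $d$ and not $(p,1)$-exceptional, then $\cL_\rho\in 2^{nd}\Lambda$.
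\end{thm}

For odd $p$ this is the known result recalled above. For $p=2$ it is the remaining case of Greenberg's conjecture, together with the non-abelian form of the Deligne--Ribet divisibility.

Prasad also suggested that congruent representations should have congruent $L$-values, and treated characters (\cite{Prasad}, \S5).

\begin{thm}[$=$ Theorem \ref{thm:cong}]
Let $p$ be odd. Let $\rho$ and $\rho'$ be totally odd representations whose reductions have the same composition factors, none of them equal to $\omega^{-1}$. Let $S$ contain the places above $p\infty$ and those ramified in $\rho\oplus\rho'$. Then $\cL_{\rho,S}$ and $\cL_{\rho',S}$ lie in $\Lambda$ and are congruent modulo $\varpi$.
\end{thm}

If Iwasawa's $\mu$-invariant vanishes, such congruences follow from the non-commutative main conjecture of Ritter--Weiss and Kakde (\cite{RW}, \cite{Kakde}). We do not need that hypothesis.

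Here is an outline of the proof. The one deep input is the minus part of the equivariant Tamagawa number conjecture for \emph{abelian} CM extensions (Theorem \ref{thm:etnc}). For odd $p$ it is due to Bullach, Burns, Daoud and Seo (\cite{BBDS}), building on \cite{DK}. For $p=2$ it is due to Dasgupta, Kakde and Silliman (\cite{DKS}), and all our results for $p=2$ depend on their work. It yields a formula
\[
\ord_p L(1-k,\rho)=\ell(\Sel(W))-\ell(H^0(F,W)),
\]
where $W$ is a divisible Galois module attached to $\rho(k)$ and $\ell$ is a normalized length. For odd $p$ this formula is not new. It is a form of Nickel's theorem on the strong Stark conjecture if $k=1$ (\cite{Nickel}), and of Wiles' theorem if $k\geq2$.

It remains to show that the first term dominates the second. The cyclotomic $\Z_p$-extension supplies a group of cohomology classes whose length is exactly $\ell(H^0(F,W))$. We show that twice each of these classes satisfies the local conditions at $p$, even when there are trivial zeros. For $p=2$, the real places and a suitable choice of lattice make up for this factor $2$.

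\subsection{Overview}

Section 1 collects the facts on Galois cohomology that we need. In \S2 we recall the abelian theorem and deduce the valuation formula. We also record that the formula gives Prasad's conjectural generalization of the Herbrand--Ribet theorem, once a contragredient is inserted. The lower bound for Selmer groups is proved in \S3, and Theorems \ref{thm:main} and \ref{thm:introartin} in \S4. The congruences are the subject of \S5.

\subsection{Notation}

We fix embeddings of $\overline{\Q}$ into $\mathbb{C}$ and $\overline{\Q}_p$, and normalize $\ord_p(p)=1$. The field $E=\Frac(\cO)$ is enlarged whenever necessary. For a finite $\cO$-module $M$ we put $\ell(M)=\ord_p(\varpi)\cdot\mathrm{length}_{\cO}M$, which does not change when $E$ is enlarged. For a complex $C$ with finite total cohomology we put $\eu(C)=\sum_i(-1)^i\ell(H^i(C))$.

The cyclotomic character is $\kappa=\omega\kp$. For $p=2$, $\omega$ is the character of conductor $4$. We write $H$ for the kernel of $G_F\to\Gamma$, so that $\kp$ is trivial on $H$. An irreducible $\rho$ is $(p,k)$-exceptional if and only if $(\rho\omega^k)^H\neq0$.

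The letter $S$ denotes a finite set of places of $F$ containing the places above $p\infty$ and all places ramified in the representations considered. We write $S_f$ for its subset of finite places and $G_S$ for the Galois group of the maximal extension of $F$ unramified outside $S$. Decomposition and inertia groups are $G_v$ and $I_v$, and $\Fr_v$ is an arithmetic Frobenius. The complex conjugation of a CM extension is denoted by $c$.

\section{Preliminaries on Galois cohomology}

\subsection{Torsion of complexes}

Let $P$ be a bounded complex of finitely generated projective modules over a commutative ring, and let $\iota\colon P^{\mathrm{odd}}\to P^{\mathrm{even}}$ be an isomorphism. If $P$ is acyclic, choose a contracting homotopy $h$ and put
\[
\tau(P,\iota)=\det\bigl(\iota^{-1}\circ(d+h)\mid P^{\mathrm{odd}}\bigr).
\]
This unit does not depend on $h$. It commutes with base change, and it is multiplicative in short exact sequences compatible with $\iota$.

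We use the same symbol for a complex over a domain which becomes acyclic over the field of fractions. Over a discrete valuation ring, the valuation of $\tau(P,\iota)$ is $\sum_i(-1)^i\mathrm{length}\,H^i(P)$.

\subsection{Cohomology with compact support}

For a compact $G_S$-module $T$ we put
\[
\RG_c(T)=\Cone\Bigl(\RG(G_S,T)\to\bigoplus_{v\in S}\RG(G_v,T)\Bigr)[-1],
\]
using ordinary cohomology at the real places. The following facts are standard (\cite{FK}, \S1.6 and \S2.1; \cite{Milne}, Chapters I and II).
\begin{enumerate}[(C1)]
\item Let $R$ be a finite algebra over $\cO$ or $\Lambda$, and let $T$ be finitely generated and projective over $R$. Then $\RG_c(T)$ is perfect and commutes with base change. Shapiro's lemma holds for $\RG_c$.
\item The cohomology is concentrated in degrees $1,2,3$. If $T$ is finite, then $\eu(\RG_c(T))=0$, by Tate's Euler characteristic formulas.
\item Let $T$ be finitely generated over $\cO$ with $T^{G_v}=0$ for all real $v$, and put $W=\Hom_{\Z_p}(T,\mu_{p^\infty})$. Then $H^i_c(T)$ is Pontryagin dual to $H^{3-i}(G_S,W)$ for $i=1,2,3$, compatibly with local duality.
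\end{enumerate}
The hypothesis in (C3) ensures that passing to Tate cohomology at the real places does not change $H^i_c$ for $i\geq1$.

In the situation of (C1), apply (C2) after tensoring with each simple $R$-module. This shows that any representative $P$ of $\RG_c(T)$ admits an isomorphism $\iota\colon P^{\mathrm{odd}}\to P^{\mathrm{even}}$.

\subsection{Selmer groups}

Let $\rho$ have parity $k$. Put $V=\rho^\vee(1-k)$, choose a stable $\cO$-lattice $T\subset V$, and put $W=\Hom_{\Z_p}(T,\mu_{p^\infty})$. Complex conjugations act on $T$ as $-1$. For $v\in S_f$ let
\[
U_v(T)=\RG(G_v/I_v,T^{I_v})\simeq\bigl[T^{I_v}\xrightarrow{\Fr_v-1}T^{I_v}\bigr],\qquad H^1_{\ur}(G_v,T)=H^1(U_v(T)).
\]

\begin{defn}
We put
\[
\RG_f(T)=\Cone\Bigl(\RG(G_S,T)\oplus\bigoplus_{v\in S_f}U_v(T)\to\bigoplus_{v\in S}\RG(G_v,T)\Bigr)[-1].
\]
We let $\Sel(W)\subset H^1(G_S,W)$ be the group of classes which are orthogonal to $H^1_{\ur}(G_v,T)$ for all $v\in S_f$.
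\end{defn}

There is an exact triangle
\begin{equation}\label{eq:triangle}
\RG_c(T)\to\RG_f(T)\to\bigoplus_{v\in S_f}U_v(T)
\end{equation}
and an exact sequence
\begin{equation}\label{eq:long}
0\to H^1_f(T)\to H^1(G_S,T)\to\bigoplus_{v\in S_f}\frac{H^1(G_v,T)}{H^1_{\ur}(G_v,T)}\oplus\bigoplus_{v\mid\infty}H^1(G_v,T)\to H^2_f(T).
\end{equation}
If $k\geq2$, then $T^{I_v}=0$ for $v\mid p$, and $U_v(T)\otimes E$ is acyclic for $v\nmid p$.

\begin{lem}\label{lem:finite}
We have $H^i_f(T)=0$ for $i\neq2,3$. The groups $H^2_f(T)$ and $H^3_f(T)$ are finite, and are dual to $\Sel(W)$ and $H^0(F,W)$ respectively.
\end{lem}

\begin{proof}
The dualities follow from (C3) and \eqref{eq:triangle}. The group $H^0_f(T)$ vanishes because $T^{G_S}=0$.

We claim that $H^1_f(T)$ is torsion. Suppose that $k=1$ and let $L$ be the field cut out by $\rho$. A class in $H^1_f(T)$ restricts to an everywhere unramified homomorphism $G_L\to T$. This homomorphism is zero by the finiteness of the class group, so the class is killed by $[L:F]$. If $k\geq2$, then $H^1_f(T)\otimes E=H^1_c(T)\otimes E$. This space is dual to $H^2(G_S,\rho(k))$, which vanishes by Soul\'e's theorem (\cite{Soule}).

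The torsion subgroup of $H^1(G_S,T)$ is $(V/T)^{G_S}$. For a real place $v$, it injects into $H^1(G_v,T)=(V/T)^{G_v}$. Hence $H^1_f(T)=0$.

Finally, $H^0(F,W)$ is finite because $\kappa^k$ has infinite order. The complex $\RG_f(T)\otimes E$ has Euler characteristic zero, so $H^2_f(T)$ is finite too.
\end{proof}

\section{The abelian theorem and the valuation formula}

\subsection{The abelian theorem}

Let $R$ be a quotient of a completed group ring which receives a homomorphism $g\mapsto[g]$ from $G_S$. We write $R^\sharp$ for the free left $R$-module of rank one on which $g$ acts by right multiplication by $[g]^{-1}$.

\begin{thm}[\cite{BBDS} for odd $p$, \cite{DKS} for all $p$]\label{thm:etnc}
Let $L/F$ be a finite abelian CM extension, unramified outside $S$, with group $\Delta$. Put $R=\cO[\Delta]/(1+c)$.
\begin{enumerate}[$(1)$]
\item For each odd character $\chi$ of $\Delta$, we have $\ord_pL(0,\chi)=\eu(\RG_f(\cO(\chi^{-1})))$.
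\item There are a representative $P$ of $\RG_c(R^\sharp)$ and an isomorphism $\iota$ such that $\tau(P\otimes_{R,\chi}\overline{\Q}_p,\iota)=L_S(0,\chi)$ for each odd $\chi$ with $L_S(0,\chi)\neq0$.
\end{enumerate}
\end{thm}

The cited theorem is the equivariant Tamagawa number conjecture for $h^0(\mathrm{Spec}\,L)$ with coefficients in $\Z[\Delta]/(1+c)$. See \cite{BF1} and \cite{BF2} for its formulation in terms of $\RG_c$. Assertion (1) is its image under $\chi$, that is, the strong Stark conjecture for $\chi$. Assertion (2) is what it says at the characters without trivial zeros. We use nothing more.

\subsection{$p$-adic $L$-functions}

For a totally odd character $\chi$, Deligne and Ribet constructed $\cL_{\chi,S}\in\Frac(\Lambda)$ with
\begin{equation}\label{eq:interp}
\cL_{\chi,S}(\psi\kp^{k-1})=L_S(1-k,\chi\psi\omega^{1-k})
\end{equation}
for all $k\geq1$ and all characters $\psi$ of $\Gamma$ of finite order.

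By Serre's form of Brauer induction (\cite{Tate}, Chapitre III, Lemme 1.3), every totally odd $\rho$ can be written as
\begin{equation}\label{eq:brauer}
\rho=\sum_i n_i\Ind_{F_i}^F\chi_i\qquad(n_i\in\Z).
\end{equation}
Here each $F_i$ is a totally real subfield of the field cut out by $\rho$, and each $\chi_i$ is a totally odd character factoring through that field. The Iwasawa algebra of $F_i$ is a subring of $\Lambda$, and one puts $\cL_{\rho,S}=\prod_i\cL_{\chi_i,S}^{n_i}$. This element satisfies \eqref{eq:interp} for $k\geq2$, and is characterized by that property. The element $\cL_\rho$ is defined by
\begin{equation}\label{eq:primitive}
\cL_{\rho,S}=\cL_\rho\prod_{v\in S_f,\ v\nmid p}\det\bigl(1-[\Fr_v]\rho(\Fr_v)\mid\rho^{I_v}\bigr).
\end{equation}

\begin{prop}\label{prop:limit}
Let $L/F$ and $\Delta$ be as in Theorem $\ref{thm:etnc}$, and put $R=\Lambda[\Delta]/(1+c)$. Choose any representative $P$ of $\RG_c(R^\sharp)$ and any $\iota$. Then there is $u\in R^\times$ such that
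\[
\cL_{\chi,S}=\chi(u)\,f_\chi,\qquad f_\chi=\tau(P\otimes_{R,\chi}\Lambda,\iota),
\]
for all odd characters $\chi$ of $\Delta$.
\end{prop}

For odd $p$ this is the abelian equivariant main conjecture, proved unconditionally by Johnston and Nickel (\cite{JN}).

\begin{proof}
We have $L_S(0,\chi\psi)=0$ only if $\chi\psi$ is trivial on $G_v$ for some $v\in S_f$. Each such $G_v$ has open image in $\Gamma$, so this happens for only finitely many $\psi$. Call a character $\psi$ of finite order \emph{good} if $L_S(0,\chi\psi)\neq0$ for all odd $\chi$.

For good $\psi$, the specialization of $P$ at $\chi\psi$ is acyclic over $\overline{\Q}_p$, by \eqref{eq:triangle} and Lemma \ref{lem:finite}. Hence $f_\chi$ is defined and has neither a zero nor a pole at $\psi$. Its value there is the torsion of the specialization.

Let $F_m$ be the field fixed by $\Gamma^{p^m}$, and put $R_m=\cO[\Delta\times\Gamma/\Gamma^{p^m}]/(1+c)$. Apply Theorem \ref{thm:etnc} (2) to $LF_m/F$ and extend scalars to $R_m$. Two choices of $(P,\iota)$ give torsions which differ by a unit of $R_m$. Lifting this unit to $R$, we find $u_m\in R^\times$ with
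\[
L_S(0,\chi\psi)=(\chi\psi)(u_m)\,f_\chi(\psi)
\]
for all odd $\chi$ and all good $\psi$ trivial on $\Gamma^{p^m}$.

Let $u$ be an accumulation point of $(u_m)$ in the compact group $R^\times$. Then $\cL_{\chi,S}$ and $\chi(u)f_\chi$ agree at all good $\psi$. They are therefore equal, by the Weierstrass preparation theorem.
\end{proof}

\subsection{The valuation formula}

\begin{prop}\label{prop:formula}
Let $\rho$ have parity $k$, and let $T$ and $W$ be as in \S$1.3$. Then
\[
\ord_pL(1-k,\rho)=\ell(\Sel(W))-\ell(H^0(F,W)).
\]
\end{prop}

\begin{proof}
The right hand side is $\eu(\RG_f(T))$, by Lemma \ref{lem:finite}. We first show that it does not depend on the lattice. If $T'\subset T$, then $\eu(\RG_c(T/T'))=0$ by (C2). The quotient $U_v(T)/U_v(T')$ consists of two copies of the same finite module, so its Euler characteristic is also zero. The independence now follows from \eqref{eq:triangle}.

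The right hand side is thus additive in $\rho$. It is also invariant under induction, since Shapiro's lemma holds for $\RG_c$ and for the complexes $U_v$. Applying \eqref{eq:brauer} to $\rho\omega^{k-1}$, we may assume that $\rho=\chi\omega^{1-k}$ with $\chi$ a totally odd character.

The case $k=1$ is Theorem \ref{thm:etnc} (1). Let $k\geq2$. The specialization of $\cO(\chi^{-1})\otimes\Lambda^\sharp$ at $\kp^{k-1}$ is $T$, and $\RG_c(T)\otimes E$ is acyclic. So \eqref{eq:interp} and Proposition \ref{prop:limit} give
\[
\ord_pL_S(1-k,\rho)=\eu(\RG_c(T)).
\]
For $v\mid p$, the Euler factor is a unit and $U_v(T)=0$. For $v\nmid p$, the factor $\det(1-\rho(\Fr_v)Nv^{k-1}\mid\rho^{I_v})$ has valuation $-\eu(U_v(T))$. We conclude by \eqref{eq:triangle}.
\end{proof}

\begin{cor}\label{cor:HR}
Let $p$ be odd, and let $L/F$ be a finite Galois CM extension with group $G$. In the Grothendieck group of $\overline{\mathbb{F}}_p[G]$-modules, tensored with $\Q$, we have
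\[
[(\Cl_L\otimes\Z_p)^-]-[\mu_{p^\infty}(L)]=\sum_\rho\ord_pL(0,\rho)\cdot[\bar\rho^\vee].
\]
Here $\rho$ runs over the irreducible odd representations of $G$, and the class of a finite $\Z_p[G]$-module is the sum of the classes of its composition factors.
\end{cor}

\begin{proof}
By the theory of Brauer characters, it suffices to compare the restrictions to abelian subgroups $C$ of order prime to $p$ which contain $c$. Let $\chi$ be an odd character of $C$. The multiplicity of $\chi^{-1}$ on the right is
\[
\sum_\rho\langle\rho|_C,\chi\rangle\ord_pL(0,\rho)=\ord_pL(0,\chi).
\]
Apply Proposition \ref{prop:formula} over $L^C$, with $T=\cO(\chi^{-1})$. The inertia groups act through groups of order prime to $p$, so $\RG_f$ commutes with reduction modulo $p^m$. Hence $H^2_f(T)$ is the group of everywhere unramified classes with values in $V/T$, which is $\Hom_C(\Cl_L,V/T)$. Also $H^0(L^C,W)=\Hom_C(T,\mu_{p^\infty}(L))$. The difference of their normalized lengths is the multiplicity of $\chi^{-1}$ on the left.
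\end{proof}

\begin{rem}
Grouping the $\rho$ into conjugacy classes over $\Q_p^{\ur}$ gives Conjecture 3 of \cite{Prasad}, with $\bar\rho$ replaced by $\bar\rho^\vee$ as in the classical Herbrand--Ribet theorem. It also gives the $\omega$-component, about which that conjecture makes no claim. Only the known formula for characters of order prime to $p$ is used in this corollary.
\end{rem}

\section{A lower bound for Selmer groups}

In this section $\rho$ is irreducible of parity $k$ and dimension $d$, and is not $(p,k)$-exceptional. We write $\Sel^+(W)\subset\Sel(W)$ for the subgroup of classes which vanish at the real places.

\subsection{Cyclotomic classes}

Put $A=W^H$. This group is finite because $(\rho\omega^k)^H=0$. By inflation we regard
\[
B=H^1(\Gamma,A)\cong A_\Gamma
\]
as a subgroup of $H^1(G_S,W)$. Since $A$ is finite,
\begin{equation}\label{eq:B}
\ell(B)=\ell(A^\Gamma)=\ell(H^0(F,W)).
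\end{equation}

\begin{lem}\label{lem:cyc}
We have $2B\subset\Sel^+(W)$. If $T^{I_v}=0$ for all $v\mid p$, then $B\subset\Sel^+(W)$.
\end{lem}

\begin{proof}
Let $b\in B$. It vanishes on $H$, and hence at the real places. Fix $v\in S_f$. Put $T_0=T^{I_v}$ and $W_0=\Hom_{\Z_p}(T_0,\mu_{p^\infty})$, and let $b_0\in H^1(G_v,W_0)$ be the image of $b$.

Every class in $H^1_{\ur}(G_v,T)$ comes from some $x\in H^1(G_v/I_v,T_0)$, and its pairing with $b$ is $b_0\cup x$. Suppose that $b_0$ vanishes on $I_v$. Then $b_0\cup x$ is inflated from $H^2(G_v/I_v,\mu_{p^\infty}^{I_v})$, which is zero because $G_v/I_v\cong\widehat{\Z}$. Thus $b$ satisfies the local condition at $v$ whenever $b_0|_{I_v}=0$. This holds if $v\nmid p$, since then $I_v\subset H$. It also holds if $T_0=0$.

It remains to prove that $2b_0|_{I_v}=0$ for $v\mid p$. Put $J=I_v\cap H$, so that $I_v/J\cong\Z_p$. The class $b_0|_{I_v}$ lies in $H^1(I_v/J,W_0^J)$. The group $I_v$ acts on $W_0$ through $\kappa$, so $J$ acts through $\omega$.
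\begin{enumerate}[(i)]
\item If $\omega|_J\neq1$, then $W_0^J$ is zero for odd $p$ and is killed by $2$ for $p=2$.
\item If $\omega|_J=1$, then $W_0^J=W_0$ is divisible. A generator of $I_v/J$ acts on it by a scalar different from $1$. Hence $H^1(I_v/J,W_0)=0$.
\end{enumerate}
In both cases $2b_0|_{I_v}=0$.
\end{proof}

\subsection{The real places}

Let $M\subset H^1(G_S,T)$ be the group of classes which are unramified at all finite places.

\begin{lem}\label{lem:real}
We have
\[
\ell(\Sel(W)/\Sel^+(W))=nd\ord_p(2)-\ell(M).
\]
Moreover $\ell(M)\leq d\ord_p(2)$, and $M=0$ if $T^{I_v}=0$ for some finite place $v$.
\end{lem}

\begin{proof}
Put $X=\bigoplus_{v\mid\infty}H^1(G_v,T)\cong(T/2T)^n$. Since $H^1_f(T)=0$, the sequence \eqref{eq:long} gives an exact sequence
\[
0\to M\to X\to H^2_f(T).
\]
By (C3), the last map is dual to the restriction $\Sel(W)\to\bigoplus_{v\mid\infty}H^1(G_v,W)$. This proves the formula.

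The sequence also shows that $M$ is finite. Therefore $M\subset(V/T)^{G_S}\subset\frac12T/T$, which gives the bound on $\ell(M)$. Finally, the class of $w\in(V/T)^{G_S}$ is unramified at $v$ only if $w$ lifts to $V^{I_v}$. If $V^{I_v}=0$, this forces $w=0$.
\end{proof}

\begin{prop}\label{prop:bound}
Put $a=0$ if $T^{I_v}=0$ for all $v\mid p$, and $a=\ell((T/2T)_H)$ otherwise. Then
\[
\ord_pL(1-k,\rho)\geq nd\ord_p(2)-a-\ell(M).
\]
\end{prop}

\begin{proof}
The group $B$ is a quotient of the finite group $A$, and $A[2]=\Hom_H(T,\mu_{p^\infty}[2])$. Therefore
\[
\ell(B/2B)\leq\ell(A/2A)=\ell(A[2])=\ell((T/2T)_H).
\]
By Lemma \ref{lem:cyc} and \eqref{eq:B}, we get $\ell(\Sel^+(W))\geq\ell(H^0(F,W))-a$. Combine this with Lemma \ref{lem:real} and Proposition \ref{prop:formula}.
\end{proof}

\section{Proof of the main theorem}

\subsection{Special values}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
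If $p$ is odd, all three terms on the right in Proposition \ref{prop:bound} vanish, and we are done. Let $p=2$. For any lattice we have $a\leq d$ and $\ell(M)\leq d$.

Under the hypothesis of (1), we have $T^{I_v}=0$ for all $v\mid2$. Then $a=0$ and $M=0$, which proves (1). From now on we may assume that $k=1$.

Suppose that $d=1$. Proposition \ref{prop:bound} gives (3). If $\rho$ is ramified at a finite prime, then $M=0$ by Lemma \ref{lem:real}, and we get (2).

Suppose that $d\geq2$, and let $G$ be the image of $G_F$ in $\mathrm{GL}(V)$.

\emph{Case 1: $G$ is not a $2$-group.} Let $N\neq1$ be the smallest normal subgroup such that $G/N$ is a $2$-group. Then $N$ lies in the image of $H$, and $N^{\mathrm{ab}}$ has odd order. Let $\mathfrak{n}$ be the augmentation ideal of $\cO[N]$. Choose a stable lattice $T_1$ and put $T=\mathfrak{n}T_1$. Since $V$ is irreducible and faithful, we have $V_N=0$, so $T$ is again a stable lattice.

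The module $T_N=\mathfrak{n}T_1/\mathfrak{n}^2T_1$ is a quotient of $N^{\mathrm{ab}}\otimes T_1=0$. Hence $a=0$ for this lattice. Proposition \ref{prop:bound} then gives $\ord_2L(0,\rho)\geq nd-d$.

\emph{Case 2: $G$ is a $2$-group.} Then $\rho$ is induced from a character $\chi$ of a subgroup. Since $\rho$ is irreducible, this subgroup contains the centre of $G$, and hence all complex conjugations. So $\chi$ is a totally odd character over a totally real field of degree $nd$.

If $\chi$ were $(2,1)$-exceptional, then $\rho\omega=\Ind(\chi\omega)$ would have non-zero $H$-invariants, contrary to our hypothesis. We may therefore apply (3) to $\chi$, and obtain
\[
\ord_2L(0,\rho)=\ord_2L(0,\chi)\geq nd-2\geq(n-1)d.
\]

This proves (2). The $2$-integrality follows from (2), unless $\rho$ is a character unramified at all finite primes. In that case $n\geq2$, since $\Q$ has no such odd character, and (3) applies.
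\end{proof}

\begin{rem}
Prasad asked whether the poles at exceptional characters are always simple (\cite{Prasad}, Remark 2). Let $p$ be odd, $k=1$ and $\rho=\omega^{-1}\psi$, and take $\cO=\Z_p[\psi]$.

If $\psi\neq1$, then $H^0(F,W)$ has length one. By Proposition \ref{prop:formula} the pole is at most simple.

If $\psi=1$, the pole can have higher order. Let $F$ be the first layer of the cyclotomic $\Z_p$-extension of $\Q$. Then $L_F(0,\omega^{-1})=\prod_{\psi^p=1}L_\Q(0,\omega^{-1}\psi)$, where $\psi$ runs over the characters of $\Gal(F/\Q)$. Every factor has a pole (\cite{Prasad}, Proposition 1), and that pole is simple by Proposition \ref{prop:formula}. Hence $\ord_pL_F(0,\omega^{-1})=-2$.
\end{rem}

\subsection{The $p$-adic Artin conjecture}

\begin{thm}\label{thm:artin}
Let $p$ be any prime. If $\rho$ is irreducible, totally odd, of dimension $d$ and not $(p,1)$-exceptional, then $\cL_\rho\in2^{nd}\Lambda$.
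\end{thm}

\begin{proof}
The first half of the proof follows Greenberg's deduction of holomorphy from the main conjecture (\cite{Gr1}).

Let $T\subset\rho^\vee$ be a stable lattice and put $\mathbf{T}=T\otimes\Lambda^\sharp$. Let $\mathfrak{q}\neq(\varpi)$ be a prime of $\Lambda$ of height one. Its residue field $K$ has characteristic zero. By Proposition \ref{prop:limit}, \eqref{eq:brauer} and Shapiro's lemma, the modules $H^i_c(\mathbf{T})$ are torsion, and
\[
\ord_{\mathfrak{q}}\cL_{\rho,S}=\sum_i(-1)^i\,\mathrm{length}\,H^i_c(\mathbf{T})_{\mathfrak{q}}.
\]
Define a complex $C$ in the same way as $\RG_f(\mathbf{T})$, but using $U_v(\mathbf{T})$ only for $v\nmid p$. The determinant of $U_v(\mathbf{T})$ is, up to a unit, the factor at $v$ in \eqref{eq:primitive}. Hence
\[
\ord_{\mathfrak{q}}\cL_\rho=\sum_i(-1)^i\,\mathrm{length}\,H^i(C)_{\mathfrak{q}}.
\]

We show that the terms of odd degree vanish. The group $H^0(C\otimes^{\mathbf{L}}K)$ injects into $H^0(G_S,\mathbf{T}\otimes K)$, which is zero because complex conjugations act as $-1$. So $H^1(C)_{\mathfrak{q}}$ is torsion-free, and therefore zero. The space $H^3(C)\otimes K=H^3_c(\mathbf{T}\otimes K)$ is dual to the $G_F$-invariants of a twist of $\rho\omega$ by a character of $\Gamma$. It vanishes because $(\rho\omega)^H=0$. So $H^3(C)_{\mathfrak{q}}=0$.

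Thus $\ord_{\mathfrak{q}}\cL_\rho\geq0$ for all such $\mathfrak{q}$. We may therefore write $\cL_\rho=\varpi^mg$ with $m\in\Z$ and $g\in\Lambda\setminus\varpi\Lambda$.

Let $\psi$ be a character of $\Gamma$ of finite order. The representation $\rho\psi\omega^{-1}$ is irreducible of parity $2$ and is not $(p,2)$-exceptional. Its Euler factors above $p$ are units at $s=-1$. Theorem \ref{thm:main} therefore gives
\[
m\ord_p(\varpi)+\ord_pg(\psi\kp)=\ord_pL(-1,\rho\psi\omega^{-1})\geq nd\ord_p(2).
\]
By Weierstrass preparation, $\ord_pg(\psi\kp)$ tends to $0$ as the order of $\psi$ tends to infinity. Hence $2^{nd}$ divides $\varpi^m$.
\end{proof}

\section{Congruences among $p$-adic Artin $L$-functions}

\begin{thm}\label{thm:cong}
Let $p$ be odd. Let $\rho$ and $\rho'$ be totally odd and unramified outside $S$. Suppose that their reductions modulo $\varpi$ have the same composition factors, and that $\omega^{-1}$ is not among them. Then $\cL_{\rho,S},\cL_{\rho',S}\in\Lambda$ and
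\[
\cL_{\rho,S}\equiv\cL_{\rho',S}\pmod{\varpi\Lambda}.
\]
\end{thm}

One cannot simply multiply and divide the congruences of Deligne and Ribet, since the abelian factors are not known to be non-zero modulo $\varpi$. We first divide each $p$-adic $L$-function by an algebraic element, so that only units remain. This device is due to Burns; see \cite{Hara}, \S3.2, for an account.

\begin{proof}
Let $L/F$ be the CM extension cut out by $\rho\oplus\rho'$, and let $G$ be its group. Put $R=\Lambda[G]/(1+c)$. Choose a representative $P$ of $\RG_c(R^\sharp)$ and an $R$-isomorphism $\iota\colon P^{\mathrm{odd}}\to P^{\mathrm{even}}$.

Let $N$ be an odd representation of $G$ on a finite free module over $\cO$ or $\cO/\varpi$. Regard its linear dual $N^*$ as a right module, and put
\[
P_N=N^*\otimes_{\cO[G]}P.
\]
This complex represents $\RG_c(N^\vee\otimes\Lambda^\sharp)$, and $N\mapsto P_N$ is exact. For a lattice $N$ in an odd representation $\sigma$, put
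\[
f_\sigma=\tau(P_N,\iota)\in\Frac(\Lambda)^\times,\qquad u_\sigma=\cL_{\sigma,S}/f_\sigma.
\]
Both depend only on $\sigma$, and both are multiplicative in direct sums.

\emph{Step 1: the elements $u_\sigma$.} Let $U\subset G$ be a subgroup containing $c$ which has an odd character. Restrict $P$ to $\Lambda[U]$ and extend scalars to $R_U=\Lambda[U^{\mathrm{ab}}]/(1+c)$. By Shapiro's lemma, the result is a scalar extension of the complex of Proposition \ref{prop:limit} for $L^{[U,U]}/L^U$. Hence there is $u_U\in R_U^\times$ such that
\[
u_{\Ind_U^G\chi}=\chi(u_U)
\]
for all odd characters $\chi$ of $U$. By \eqref{eq:brauer}, every $u_\sigma$ therefore lies in $\Lambda^\times$.

By a result of Deligne (\cite{Deligne}, Proposition 1.8), the kernel of the decomposition map of $G$ is generated by the elements $\Ind_U^G(\chi-\chi')$, where $\chi$ and $\chi'$ are congruent characters of a subgroup $U$. Write $\rho-\rho'$ in this form. Induce each term first to $U\langle c\rangle$, and keep only the odd parts. We may thus assume that $c\in U$ and that $\chi$ and $\chi'$ are odd. Since $\chi(u_U)\equiv\chi'(u_U)$, we obtain
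\[
u_\rho\equiv u_{\rho'}\pmod{\varpi\Lambda}.
\]

\emph{Step 2: the elements $f_\sigma$.} Put $\bar\Lambda=\Lambda/\varpi\Lambda$. Let $\bar N$ be an odd representation over $\cO/\varpi$ without the composition factor $\omega^{-1}$. By (C2) and (C3), the complex $\RG_c(\bar N^\vee)$ has cohomology only in degrees $1$ and $2$, and these two groups have the same dimension. Hence $P_{\bar N}$ is the direct sum of a contractible complex and a complex $\bar\Lambda^r\to\bar\Lambda^r$ in degrees $1$ and $2$.

Put $\bar f(\bar N)=\tau(P_{\bar N},\iota)$ if $P_{\bar N}$ is acyclic over $\Frac(\bar\Lambda)$, and $\bar f(\bar N)=0$ otherwise. We claim that $\bar f$ is multiplicative in short exact sequences of such representations. Work over $\Frac(\bar\Lambda)$. If the two outer complexes are acyclic, the claim is the multiplicativity of $\tau$. Conversely, suppose that the middle complex is acyclic. Then the subcomplex has $H^1=0$, so it is acyclic because its Euler characteristic is zero. The quotient is then acyclic as well. This proves the claim, and so $\bar f(\bar N)$ depends only on the composition factors of $\bar N$.

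Now let $N$ be a lattice in $\rho$. The ring $\Lambda$ is local, so $P_N$ is likewise the direct sum of a contractible complex and a complex $\Lambda^r\to\Lambda^r$ in degrees $1$ and $2$. Thus $f_\rho$ is a unit times the determinant of this map. In particular $f_\rho\in\Lambda$, and its image in $\bar\Lambda$ is $\bar f(N/\varpi N)$. The same holds for $\rho'$, so
\[
f_\rho\equiv f_{\rho'}\pmod{\varpi\Lambda}.
\]
Multiplying this by the congruence of Step 1 proves the theorem.
\end{proof}

\begin{cor}
Under the hypotheses of Theorem $\ref{thm:cong}$, the values $L_S(0,\rho)$ and $L_S(0,\rho')$ are $p$-integral and congruent modulo $\varpi$.
\end{cor}

\begin{proof}
For odd $p$, the interpolation formula \eqref{eq:interp} holds for arbitrary totally odd representations also at $k=1$ (\cite{EN}, Corollary 6.3). Evaluate the congruence of Theorem \ref{thm:cong} at the trivial character of $\Gamma$.
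\end{proof}

\end{document}
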